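# A short proof of the rank two spectral correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Liu proved that rank two Higgs bundles with a given spectral datum of non-zero discriminant, on a projective manifold of any dimension, correspond to maximal Cohen–Macaulay sheaves of generic rank one on a flat double cover. Their proof and Sun's later one construct the cover from a structure theorem for symmetric differentials. We deduce the correspondence from one short lemma on algebras of generic rank two. The structure theorem and the factorization of Higgs fields through a line bundle are not used, and both follow as corollaries. The method also works in every characteristic, including two.

## 1. Introduction

Let $X$ be a smooth irreducible complex variety, and write $\Omega=\Omega^1_X$. A *Higgs bundle* is a vector bundle $E$ with a map $\varphi:E\to E\otimes\Omega$ whose local components commute. Equivalently, it is a vector bundle with a $\operatorname{Sym}T_X$-module structure.

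A rank two *spectral datum* is a pair $s=(s_1,s_2)$, with $s_i\in H^0(X,\operatorname{Sym}^i\Omega)$, such that the quadratic form $s_1^2-4s_2$ has rank at most one at every point. Put
$$\chi(\lambda)=\lambda^2-s_1\lambda+s_2 .$$
The *spectral variety* $p:X_s\to X$ is the closed subscheme $\{\chi(\lambda)=0\}$ of the total space of $\Omega$. In a local frame $e_1,\dots,e_n$ of $\Omega$, its equations are the coefficients of $\chi(\sum y_ie_i)$. The coefficient of $e_i^2$ is a monic polynomial in $y_i$, so $p$ is finite.

We prove the main theorem of He and Liu [HL, Theorem 1.2], together with the properties of the cover listed in [HL, Proposition 4.3].

**Theorem 1.** *Let $s$ be a spectral datum with $s_1^2-4s_2\neq0$. There are a reduced Cohen–Macaulay scheme $Y$ and a finite surjective birational morphism $\nu:Y\to X_s$ with the following properties.*

1. *The composite $\pi=p\circ\nu:Y\to X$ is a flat double cover. The map $Y\to (X_s)_{\rm red}$ is an isomorphism over the complement of a closed subset of $X$ of codimension at least two.*
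2. *The functor $\pi_*$ is an equivalence from maximal Cohen–Macaulay sheaves of generic rank one on $Y$ to rank two Higgs bundles $(E,\varphi)$ with $\operatorname{tr}\varphi=s_1$ and $\det\varphi=s_2$. In particular, it is a bijection on isomorphism classes.*

As in [HL], the cover may be reducible, and "generic rank one" means rank one on each component. We do not assume that $X$ is projective. When it is, GAGA identifies our objects with the holomorphic ones of [HL].

### Previous results

The correspondence for curves is due to Hitchin [Hi] and Beauville–Narasimhan–Ramanan [BNR]. Chen and Ngô [CN, Proposition 6.3] described Higgs bundles with generically distinct eigenvalues, in any dimension, by sheaves on $X_s$. The scheme $X_s$ need not be Cohen–Macaulay, so this does not show that such sheaves exist. For surfaces they constructed a flat cover by a reflexive hull [CN, Proposition 7.2 and Theorem 7.3]. Flatness there comes from the dimension being two.

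He and Liu treated rank two in all dimensions by a different route:

- They reduce to $s_1=0$.
- Following Bogomolov and de Oliveira [BO], they write $s_2=\alpha^2\tau$, where $\alpha:L\to\Omega$ is a map from a line bundle with no divisorial zeros and $\tau\in H^0(X,L^2)$. This uses the horizontal and vertical parts of a divisor on $\mathbb P(\Omega)$ [HL, Proposition 3.6].
- They construct a hypersurface in the total space of $L$ and compare it with $X_s$ [HL, Proposition 4.3].
- They show, by simultaneous diagonalization and saturation, that every Higgs field factors through $\alpha$ [HL, Lemmas 3.8 and 4.6].
- They prove the spectral correspondence for the resulting $L$-twisted Higgs fields [HL, Theorem 4.7].

Sun [Su, §3] extended this approach to cyclic spectral data of any rank in characteristic zero, at the level of stacks. He also builds the cover from a triple $(L,\alpha,\tau)$, which he obtains from a Veronese embedding over the function field and a saturation. His other argument [Su, §2] uses a local factorization of the datum and the normalization of $X_s$ to prove that Higgs bundles exist. For general data of higher rank, existence can fail [HLZ].

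### What is new

Theorem 1 is known, and our contribution is the proof. The point is that **in degree two, the hull used by Chen and Ngô is flat in every dimension, because the trace splits it into two pieces of rank one.** This holds for any coherent algebra of generic rank two and has nothing to do with differentials. So we need no trace-free reduction, no decomposition $\alpha^2\tau$, no factorization lemma and no twisted Higgs bundles.

The ingredients are classical. The hull and the dictionary in Step 3 below come from [CN], and we prove what we use of both. Extension of module structures across codimension two also appears, for normal covers, in [HLZ, §2]. Splitting by the trace is the standard way to describe quadratic orders and double covers.

Sections 2 and 3 contain the whole proof. Section 4 recovers two further results of [HL]. Section 5 extends the theorem to all characteristics. I know of no earlier proof in characteristic two, where the trace-free reduction is unavailable.

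### Background

We use three textbook facts about a smooth variety $X$.

**(F1)** A rational function, or a rational section of a vector bundle, with no pole along any prime divisor is regular [Ha1, II.6.3A].

**(F2)** For every Weil divisor $D$, the sheaf $\mathcal O_X(D)$ is a line bundle [Ha1, II.6.11 and II.6.13].

**(F3)** If $\pi:Y\to X$ is finite and flat, a coherent sheaf $M$ on $Y$ is maximal Cohen–Macaulay if and only if $\pi_*M$ is locally free. This is the invariance of depth under finite maps, together with the Auslander–Buchsbaum formula [Se, IV.B, Proposition 11, and IV.D, Corollaire 2].

Write $K$ for the function field of $X$ and $\bar K$ for an algebraic closure. The subscripts $K$ and $\bar K$ denote the generic and geometric generic fibres. For a prime divisor $P$, let $(\mathcal O_P,\mathfrak m_P)$ be its discrete valuation ring.

## 2. Algebras of generic rank two

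Let $\mathcal A$ be a coherent commutative $\mathcal O_X$-algebra such that $F=\mathcal A_K$ has dimension two over $K$. For each prime divisor $P$, let $A_P\subset F$ be the image of the stalk of $\mathcal A$ at the generic point of $P$. For non-empty open $U\subset X$, put
$$\mathcal B(U)=\bigcap_{P\cap U\neq\emptyset}A_P\ \subset F .$$
An intersection of subalgebras is a subalgebra. So $\mathcal B$ is a sheaf of $\mathcal O_X$-algebras, with a homomorphism $\mathcal A\to\mathcal B$.

**Lemma.**

(a) *$\mathcal B$ is locally free of rank two, and its stalk along each $P$ is $A_P$.*

(b) *Every $\mathcal A$-module structure on a vector bundle extends uniquely to a $\mathcal B$-module structure. Every $\mathcal A$-linear map between such bundles is $\mathcal B$-linear.*

*Proof.* (a) Choose $0\ne t\in F$ of trace zero. Then $F=K\oplus Kt$, and the projection to $K$ is $\frac12\operatorname{tr}$. The algebra $A_P$ is finite and torsion-free over $\mathcal O_P$, hence free of rank two. Therefore $\frac12\operatorname{tr}$ maps $A_P$ into $\mathcal O_P\subset A_P$, and
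$$A_P=\mathcal O_P\oplus(A_P\cap Kt)=\mathcal O_P\oplus\mathfrak m_P^{\,n_P}\,t$$
for some $n_P\in\mathbb Z$. Almost all $n_P$ vanish, since $1,t$ is a basis of $\mathcal A$ over a dense open set. Put $D=\sum n_PP$. Intersecting over $P$ and using (F1) gives
$$\mathcal B=\mathcal O_X\oplus\mathcal O_X(-D)\,t. \tag{1}$$
Now (a) follows from (F2).

(b) An action of $\mathcal A$ on $E$ gives an action of $F$ on $E_K$, in which elements of $A_P$ act with no pole along $P$. So sections of $\mathcal B$ act with no poles, and they preserve $E$ by (F1). Uniqueness and the assertion about maps can be checked at the generic point, where $\mathcal A$ and $\mathcal B$ agree. ∎

## 3. Proof of Theorem 1

We apply the lemma to $\mathcal A=p_*\mathcal O_{X_s}$.

**Step 1. The geometric generic fibre of $X_s$ is two reduced points.** The form $s_1^2-4s_2$ is non-zero and its $2\times2$ minors vanish identically. So it equals $w^2$ for some $0\ne w\in\Omega_{\bar K}$. With $w_\pm=(s_1\pm w)/2$, we have
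$$\chi(\lambda)=(\lambda-w_+)(\lambda-w_-),\qquad w_+\neq w_- . \tag{2}$$

Choose a basis $e_1,\dots,e_n$ of $\Omega_{\bar K}$ with $e_1=w_+-w_-$, and write $\lambda=w_-+\sum z_ie_i$. The coefficients of $e_1^2$ and of $e_1e_j$, for $j>1$, in $\chi(\lambda)$ are
$$z_1^2-z_1\qquad\text{and}\qquad(2z_1-1)z_j .$$
The other coefficients lie in $(z_2,\dots,z_n)$. Since $(2z_1-1)^2\equiv1$ modulo $z_1^2-z_1$, the ideal of the fibre is $(z_1^2-z_1,z_2,\dots,z_n)$. Thus evaluation at $w_+$ and $w_-$ gives
$$F\otimes_K\bar K\cong\bar K\times\bar K. \tag{3}$$

**Step 2. The cover.** By (3), the lemma applies. Put $Y=\operatorname{Spec}_X\mathcal B$. By part (a) of the lemma, $Y$ is a flat double cover of $X$. It is Cohen–Macaulay by (F3), and reduced because $F$ is. The homomorphism $\mathcal A\to\mathcal B$ defines a finite morphism $\nu:Y\to X_s$, which is an isomorphism over a dense open subset of $X$.

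The generic fibre is dense in $X_s$. Indeed, its closure maps onto $X$ and is stable under the involution $\lambda\mapsto s_1-\lambda$. This involution is transitive on each closed fibre, because it exchanges the roots of a quadratic polynomial over an integral domain.

Hence $\nu$ is surjective and birational, and the image of $\mathcal A$ in $\mathcal B$ is the algebra of $(X_s)_{\rm red}$. By part (a), this image agrees with $\mathcal B$ along every prime divisor, hence outside codimension two. This proves assertion 1.

**Step 3. The correspondence.** A rank two Higgs field with trace $s_1$ and determinant $s_2$ is locally a $2\times2$ matrix over the commutative ring $\operatorname{Sym}\Omega$. By Cayley–Hamilton, $\chi(\varphi)=0$. So its components satisfy the equations of $X_s$, and the action of $\operatorname{Sym}T_X$ factors through $\mathcal A$.

Conversely, let $E$ be any vector bundle with an $\mathcal A$-module structure, and let $\varphi$ be the resulting Higgs field. By (3), $E_{\bar K}=E_+\oplus E_-$, where $\varphi$ acts on $E_\pm$ by $w_\pm$. The characteristic polynomial of $\varphi$ is therefore
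$$(\lambda-w_+)^{\dim E_+}(\lambda-w_-)^{\dim E_-}.$$
By (2), it equals $\chi$ if and only if $\dim E_+=\dim E_-=1$. This says that $E_K$ has rank one at each point of $\operatorname{Spec}F$.

So the Higgs bundles in assertion 2 are exactly the $\mathcal A$-modules of generic rank one that are locally free of finite rank over $\mathcal O_X$. By part (b) of the lemma, we may replace $\mathcal A$ by $\mathcal B$ in this description. By (F3), these $\mathcal B$-modules are exactly the maximal Cohen–Macaulay sheaves of generic rank one on $Y=\operatorname{Spec}_X\mathcal B$. All these identifications respect morphisms. ∎

## 4. Consequences

The first consequence is the strong form of the Chen–Ngô conjecture in rank two [HL, Corollary 1.3]. It needs no slope computation.

**Corollary 2.** *If $X$ is projective, every rank two spectral datum comes from a Higgs bundle that is polystable for every polarization.*

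*Proof.* Suppose first that $s_1^2-4s_2=w^2$ for a rational one-form $w$, possibly zero. The local coefficients of $w$ have regular squares, so $w$ is regular by (F1). Take
$$\bigl(\mathcal O_X,\tfrac12(s_1+w)\bigr)\oplus\bigl(\mathcal O_X,\tfrac12(s_1-w)\bigr).$$

Otherwise $\chi$ has no root in $\Omega_K$. Take the Higgs bundle $\pi_*\mathcal O_Y$ given by Theorem 1. Its Higgs field would act on any invariant subsheaf of rank one by such a root. So there is no such subsheaf, and the Higgs bundle is stable. ∎

Next we recover the two results on which the original proof rests [HL, Theorem 1.4 and Proposition 3.6].

**Corollary 3.** *Let $s$ be as in Theorem 1. There are a line bundle $L$ and a section $\alpha$ of $\Omega\otimes L^{-1}$, with no divisorial zeros, such that every Higgs field with datum $s$ has the form*
$$\varphi=\tfrac12s_1\operatorname{Id}+\alpha\,\varphi_0,\qquad\varphi_0:E\to E\otimes L .$$
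*Moreover, $s_2-\frac14s_1^2=\alpha^2\tau$ for some $\tau\in H^0(X,L^2)$.*

*Proof.* Put $L=\mathcal O_X(D)$, so that (1) reads $\mathcal B=\mathcal O_X\oplus L^{-1}$. The first component of $T_X\to\mathcal A\to\mathcal B$ is half the trace, namely $\frac12(w_++w_-)=\frac12s_1$. Call the second component $\alpha$. If $\alpha$ vanished along $P$, the algebra $A_P$ generated by the image of $T_X$ would lie in its proper subalgebra $\mathcal O_P+\mathfrak m_PA_P$, which is absurd.

Now let $\varphi_0$ be the action of $L^{-1}\subset\mathcal B$ on $E$. This gives the formula for $\varphi$. For the last assertion, take $E=\mathcal B$ and $\tau=\det\varphi_0$. ∎

Since $\varphi_0$ is traceless, $Y$ is the cover $\eta^2+\tau=0$ in the total space of $L$. It is therefore the cover constructed in [HL].

## 5. Arbitrary characteristic

This section is not needed for Theorem 1.

**Theorem 4.** *Let $X$ be a smooth irreducible variety over an algebraically closed field of any characteristic, and let $V$ be a vector bundle on $X$. Let $s_i\in H^0(X,\operatorname{Sym}^iV)$, for $i=1,2$, and suppose that $\lambda^2-s_1\lambda+s_2$ has two distinct roots in $V_{\bar K}$. Then the conclusions of Theorem 1 hold with $V$ in place of $\Omega$.*

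*Proof.* Formula (2) is now the hypothesis. After that formula, the proof used no special property of $\Omega$, and it divided by $2$ only in part (a) of the lemma. It remains to prove that part without dividing by $2$.

We use the following standard facts about coherent sheaves on a smooth variety [Ha2, §1].

- The double dual of a torsion-free sheaf is the intersection of its stalks along prime divisors.
- A sheaf is reflexive if and only if it is torsion-free and has depth at least two at all points of codimension at least two.
- A reflexive sheaf is free at points of codimension at most two, and is a line bundle if it has rank one.

By the first fact, $\mathcal B$ is the double dual of $\mathcal A$ modulo torsion. So it is coherent and reflexive, with stalk $A_P$ along each $P$. Put $Q=\mathcal B/\mathcal O_X$.

At a point $x$ of codimension at most two, $\mathcal B_x$ is free. By Nakayama's lemma, $\mathfrak m_x\mathcal B_x$ is a proper ideal, so it does not contain $1$. Thus $1$ is part of a basis and $Q_x$ is free.

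At a point $x$ of codimension at least three, the exact sequence $0\to\mathcal O_X\to\mathcal B\to Q\to0$ gives
$$\operatorname{depth}Q_x\ \ge\ \min\bigl(\operatorname{depth}\mathcal B_x,\ \operatorname{depth}\mathcal O_{X,x}-1\bigr)\ \ge\ 2 .$$

So the only associated point of $Q$ is the generic point, and $Q$ is reflexive of rank one. Hence $Q$ is a line bundle, and $\mathcal B$ is locally free of rank two. ∎

## References

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989), 169–179.

[BO] F. Bogomolov, B. de Oliveira, *Symmetric differentials of rank 1 and holomorphic maps*, Pure Appl. Math. Q. 7 (2011), 1085–1103.

[CN] T.-H. Chen, B. C. Ngô, *On the Hitchin morphism for higher-dimensional varieties*, Duke Math. J. 169 (2020), 1971–2004.

[Ha1] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

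[Ha2] R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980), 121–176.

[Hi] N. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. 54 (1987), 91–114.

[HL] S. He, J. Liu, *On the spectral variety for rank two Higgs bundles*, arXiv:2310.18934. Numbering refers to the October 2023 version.

[HLZ] S. He, J. Liu, S. Zhang, *Local obstructions to the surjectivity of spectral morphisms*, arXiv:2609.17139.

[Se] J.-P. Serre, *Algèbre locale. Multiplicités*, Lecture Notes in Mathematics 11, Springer, 1965.

[Su] H. Sun, *Cyclic spectral data*, arXiv:2609.06933.
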